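\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\Sl}{\mathbf{SL}(3,\mathbb{R})}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Entropy of Degenerating Convex $\rp^2$ Surfaces]{Entropy of Convex $\rp^2$ Surfaces Under Arbitrary Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a closed oriented surface $S$ of genus $g\ge2$. A convex $\rp^2$ structure on $S$ is determined by a Riemann surface and a holomorphic cubic differential, and its Hilbert metric has an entropy in $(0,1]$. We compute this entropy, up to an error tending to zero, along an arbitrary degeneration. It is the larger of two numbers. The first is the largest entropy among the components of the limiting noded surface on which the cubic differentials converge. The second is at most $\frac12$ and is read off from a single pair of short loops. It follows that the entropy extends continuously to the augmented moduli space of convex $\rp^2$ structures. We also find a necessary and sufficient condition for the entropy to tend to zero, with no assumption on the conformal structures or the systoles. The proof combines estimates for hyperbolic affine spheres with a count of geodesic segments which is uniform over moduli space.
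\end{abstract}

\section{Introduction}

Let $M=\Gamma\backslash\Omega$ be an oriented convex $\rp^2$ surface, so that $\Omega\subset\rp^2$ is a properly convex domain on which $\Gamma\subset\Sl$ acts freely and properly. The Hilbert metric $d$ of $\Omega$ is $\Gamma$-invariant, and the \emph{entropy} of $M$ is
$$\delta(M)=\limsup_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma: d(o,\gamma o)\le R\},\qquad o\in\Omega .$$
For closed $M$ of genus $g\ge2$ this is the topological entropy of the geodesic flow, and Crampon \cite{crampon} proved $\delta(M)\le1$, with equality only for hyperbolic surfaces. The entropy is known to tend to zero, or to other limits, along several special families. Our goal is to determine its behavior along every sequence.

By work of Labourie and Loftin \cite{labourie,loftin01}, closed convex $\rp^2$ surfaces correspond to pairs $(\Sigma,U)$, where $\Sigma$ is a Riemann surface and $U$ is a holomorphic cubic differential. Let $M_j$ correspond to $(\Sigma_j,U_j)$, all of genus $g$. We call the sequence \emph{prepared} if $\Sigma_j$ converges to a noded surface $\Sigma_\infty$ in $\overline{\mathcal M}_g$ and each component $Y$ of the smooth part of $\Sigma_\infty$ is of one of two kinds:
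\begin{itemize}
\item $Y$ is \emph{finite}: $U_j$ converges locally uniformly on $Y$.
\item $Y$ is \emph{infinite}: there are $t_j\to\infty$ such that $U_j/t_j$ converges locally uniformly on $Y$ to a nonzero limit.
\end{itemize}
Every sequence has a prepared subsequence (Lemma \ref{prepared}). On a finite component the limiting differential, which may grow quickly at the punctures, determines a convex $\rp^2$ structure. Write $\delta(Y)$ for its entropy, and set
$$\delta_\infty=\max\{\delta(Y): Y\text{ finite}\},$$
with $\delta_\infty=0$ if no component is finite.

A second quantity is needed. For a closed surface $M=\Gamma\backslash\Omega$, put
\begin{equation}\label{sigma-def}
\sigma(M)=\sup\ \frac{-\log d(x,ax)-\log d(y,by)}{2\,d(x,y)+c_*}.
\end{equation}
The supremum is over noncommuting $a,b\in\Gamma$ and points $x,y\in\Omega$ with $d(x,ax)\le1$ and $d(y,by)\le1$. It is $0$ if there are none. The universal constant $c_*$ is fixed in Lemma \ref{sigma-bounds}, where we also show $\sigma(M)\le\frac12$. Our main result is

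\begin{thm}\label{main-thm}
For every prepared sequence of closed convex $\rp^2$ surfaces of genus $g\ge2$,
$$\delta(M_j)-\max\{\delta_\infty,\sigma(M_j)\}\longrightarrow0 .$$
\end{thm}

The second term accounts for geodesics which travel back and forth between two thin tubes and wind many times in each. It cannot be dropped: when no component is finite, every number in $[0,\frac12]$ still occurs as a limit of entropies (Proposition \ref{sharp}).

Loftin \cite{loftin19} enlarged the moduli space of convex $\rp^2$ structures on $S$ to an \emph{augmented moduli space} $\mathcal R^{\rm aug}_S$, and proved that it is homeomorphic to the bundle of regular cubic differentials over $\overline{\mathcal M}_g$. A point of $\mathcal R_S^{\rm aug}$ consists of convex $\rp^2$ structures on the components of the complement of a multicurve.

\begin{thm}\label{cont-thm}
The function which assigns to a point of $\mathcal R_S^{\rm aug}$ the largest entropy of its components is continuous.
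\end{thm}

For the last result, assume only that $\Sigma_j\to\Sigma_\infty$. For each component $Y$, fix a compact core $Y^0\subset Y$ and let
$$\lambda_j(Y)=1+\max_{Y^0}\|U_j\|^{1/3},\qquad m_j(Y)=\max_\alpha\,\log^+\frac1{\ell_j(\alpha)} .$$
Here the norm is hyperbolic, $\alpha$ runs over the pinched curves which border $Y$, and $\ell_j$ is Hilbert length in $M_j$. We put $m_j(Y)=0$ if there are no such curves.

\begin{thm}\label{zero-thm}
$\delta(M_j)\to0$ if and only if $(1+m_j(Y))/\lambda_j(Y)\to0$ for every component $Y$.
\end{thm}

\subsection{Entropy and higher Teichm\"uller theory}
Nie \cite{nie} proved that the entropy tends to zero when $\Sigma$ is fixed and $U\to\infty$. This is a case of Theorem \ref{zero-thm} with no pinched curves. Zhang \cite{zhang} obtained the same conclusion for sequences whose internal Goldman parameters diverge while the holonomy of a pants decomposition is controlled. Foulon-Kim \cite{foulon-kim} studied the entropy along bulging deformations, and Blayac-Hamenst\"adt-Marty-Monti \cite{bhmm} studied it along grafting deformations in Hitchin components. Bray-Canary-Kao-Martone \cite{bckm} proved that entropy is analytic on spaces of cusped Hitchin representations, which is a statement about one stratum at a time.

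The closest general result is due to Martone-Zhang \cite{martone-zhang}. For positively ratioed representations, a class which includes ours, they bound the entropy above and below in terms of the systole and a ``panted'' systole. When the systole is bounded below, they deduce a criterion for the entropy to tend to zero. Their bounds hold up to multiplicative constants, and so do not identify nonzero limits. They also apply in higher rank, which we do not treat. We know of no earlier formula for the limit along arbitrary sequences, nor of an earlier proof of continuity across the strata of $\mathcal R_S^{\rm aug}$.

There is a parallel with Kleinian groups. Bishop-Jones \cite{bishop-jones} proved lower semicontinuity of the critical exponent, and Canary-Taylor \cite{canary-taylor} and McMullen \cite{mcmullen99} studied its continuity under strong convergence. McMullen showed that new parabolics can make it jump when it is small. The term $\sigma$ measures a related effect.

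\subsection{Outline}
Section \ref{def-sec} collects facts about the Hilbert metric and about convergence to a noded surface, together with two elementary counting lemmas. In Section \ref{has-sec} we use the Blaschke metric to control the geometry of $M_j$. Finite components converge, and away from them all loops of bounded length at a given point commute.

Section \ref{lower-sec} proves the lower bound in Theorem \ref{main-thm} by constructing free semigroups. The upper bound, in Section \ref{upper-sec}, is the main step. We cut a geodesic into segments near the finite components, which are counted by the limit surfaces, and excursions away from them. Since balls in $M_j$ have quadratic area growth, the only exponential contribution of the excursions comes from winding in thin tubes, and this is measured by $\sigma$. Theorems \ref{cont-thm} and \ref{zero-thm} are proved in Section \ref{cons-sec}.

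\section{Definitions and preliminaries}\label{def-sec}

\subsection{The Hilbert metric}
Let $\mathcal C\subset\re^3$ be an open convex cone over $\Omega$. Orientation-preserving projective automorphisms of $\Omega$ lift to elements of $\Sl$ preserving $\mathcal C$. Write $v\le w$ if $w-v\in\bar{\mathcal C}$, and represent points of $\Omega$ by vectors in $\mathcal C$. If $\mu x\le y\le\nu x$ with $\mu$ largest and $\nu$ smallest, then $d(x,y)=\frac12\log(\nu/\mu)$. Straight segments are geodesics, and \emph{segment} will always mean straight segment.

For $a\in\Sl$ preserving $\mathcal C$, let $\ell(a)$ be half the logarithm of the ratio of the largest to the smallest modulus of its eigenvalues. Define
$$D_a(z)=\min\{t\ge0: e^{-t}z\le az\le e^tz\}.$$

\begin{lem}\label{displacement}
\begin{enumerate}
\item $\ell(a)\le d(z,az)\le D_a(z)\le2\,d(z,az)$.
\item $D_a=D_{a^{-1}}$, and each set $\{D_a<\epsilon\}$ is open, convex and $a$-invariant.
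\item $d(o,ao)\le\frac12\log(\|a\|\,\|a^{-1}\|)+C$, with $C$ depending only on $\mathcal C$ and $o$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu z\le az\le\nu z$ with optimal constants. The symmetric convex body $B=\{v:-z\le v\le z\}$ satisfies $\mu B\subset aB\subset\nu B$. So the moduli of the eigenvalues lie in $[\mu,\nu]$, and $\mu\le1\le\nu$ because $\det a=1$. This gives (1). For (2), note that $a$ preserves the order and that the inequalities defining $D_a$ are linear in $z$. For (3), there is a $C$ with $v\le C\|v\|\,o$ for all $v$. Apply this to $ao$ and to $a^{-1}o$.
\end{proof}

If $\Gamma\backslash\Omega$ is closed, each $a\ne1$ in $\Gamma$ has an axis in $\Omega$ on which $d(z,az)=\ell(a)$; see \cite{goldman}. We use the following standard properties of the surface group $\Gamma$. The centralizer of a nontrivial element is a maximal cyclic subgroup $A$, and $\gamma A\gamma^{-1}\cap A$ is trivial unless $\gamma\in A$. Generators of such subgroups are called \emph{primitive}; essential simple loops are primitive. Two noncommuting elements freely generate a free group.

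\subsection{Convergence to a noded surface}\label{noded-subsec}
Let $k_j$ be the hyperbolic metric of $\Sigma_j$, and let $\Sigma_j\to\Sigma_\infty$. Each component $Y$ of the smooth part of $\Sigma_\infty$ has a complete hyperbolic metric $k$. We obtain the core $Y^0$ by removing disjoint open horoball neighborhoods of the cusps. We recall the usual description of the convergence \cite{buser,hummel}.
\begin{itemize}
\item There are orientation-preserving $\pi_1$-injective embeddings $f_j$ into $\Sigma_j$ of compact subsurfaces exhausting $Y$, and $f_j^*k_j\to k$ in $C^\infty_{\rm loc}$. Different components have disjoint images.
\item For compact $Y'\subset Y$ and $R>0$, there is a compact $Y''\subset Y$ such that $f_j(Y'')$ contains the $R$-neighborhood of $f_j(Y')$ for large $j$.
\item The complement of the cores $f_j(Y^0)$ is a disjoint union of annuli, called \emph{necks}. Each contains a closed geodesic whose length tends to zero, called a \emph{pinched curve}. Closed geodesics other than the pinched curves and their powers have length bounded below.
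\end{itemize}
Tensors on $\Sigma_j$ are compared with tensors on $Y$ by pulling back under $f_j$.

The next lemma is familiar from the theory of twisted differentials \cite{bcggm}. We give a direct proof by truncation, as in \cite{boccardo-gallouet}.

\begin{lem}\label{prepared}
Every sequence $(\Sigma_j,U_j)$ of genus $g$ has a prepared subsequence.
\end{lem}

\begin{proof}
We may assume $\Sigma_j\to\Sigma_\infty$ and $U_j\neq0$. The function $v_j=\log\|U_j\|_{k_j}$ satisfies $\Delta v_j=-3$ away from the zeros of $U_j$, and $\Delta v_j\ge-3$ as a distribution. For $m\in\re$ and $L>0$, put $w=\min\{(v_j-m)^+,L\}$. This vanishes near the zeros, so
$$\int_{\Sigma_j}|\nabla w|^2=-\int_{\Sigma_j}w\,\Delta v_j\le12\pi(g-1)L .$$
Let $Y'\subset Y$ be a compact connected subsurface, and take $m=m_j$ to be a median of $v_j$ on $Y'$. Then $w$ vanishes on at least half of $Y'$. The Sobolev-Poincar\'e inequality gives $\|w\|_{L^4(Y')}\le C\sqrt L$, and so $\{v_j\ge m_j+L\}\cap Y'$ has area at most $C/L^2$. Thus $\int_{Y'}(v_j-m_j)^+$ is bounded.

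By the sub-mean value inequality, $e^{-m_j}U_j$ is bounded on compact subsets of the interior of $Y'$. Its norm is at least $1$ on half of $Y'$, so a subsequence converges there to a nonzero holomorphic differential. Now exhaust $Y$. By unique continuation, the medians for two different subsurfaces differ by a bounded amount along the subsequence. A diagonal argument gives $t_j>0$ such that $U_j/t_j$ converges on $Y$ to a nonzero limit. Finally, arrange that $t_j$ converges in $[0,\infty]$, and repeat for each $Y$.
\end{proof}

In a prepared sequence, $\lambda_j(Y)$ is bounded if $Y$ is finite, and is comparable to $t_j^{1/3}$ if $Y$ is infinite.

\subsection{Two counting lemmas}
Suppose a finite set $A\subset\Gamma$ freely generates a free semigroup, and each of its elements moves $o$ by at most $R$. Counting products of $n$ elements of $A$ gives
\begin{equation}\label{semigroup-bound}
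\delta(\Gamma\backslash\Omega)\ge R^{-1}\log\#A .
\end{equation}

\begin{lem}\label{free-lem}
Let $B$ be a finite subset of a free group of rank at least two. There is a set $A$ with $\#A\ge\frac14\#B$ which freely generates a free semigroup, and whose elements have the form $ubv$ with $b\in B$ and $u,v$ of word length at most $2$.
\end{lem}

\begin{proof}
Let $x,y$ be two elements of the basis. Multiply each reduced word of $B$ on the left by $x$, or by $xy$ if the word begins with $x^{-1}$. We obtain a set $B'$ of reduced words beginning with $x$, with $\#B'\ge\frac12\#B$.

Let $T$ be the rooted tree of prefixes of words of $B'$. Each word of $B'$ either has a reduced one-letter extension outside $T$ or is a branch vertex of $T$. There are fewer branch vertices than leaves, and every leaf is a word of $B'$ of the first kind. So at least half of the words of $B'$ have an extension outside $T$. None of these extensions is a prefix of another.

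Append $y$ to those extensions which end in $x^{-1}$, and call the resulting set $A$. Concatenations of words of $A$ are reduced, and no word of $A$ is a prefix of another. So the factors of a product can be recovered from it.
\end{proof}

\begin{lem}\label{winding}
Let $a\ne1$ be in $\Gamma$. Suppose that polygonal paths of length at most $t$ join $x$ to $y$ and $x$ to $a^ny$, and that $d(z,az)\ge w>0$ at every point $z$ of these paths. Then $|n|\le2t/w$.
\end{lem}

\begin{proof}
The two paths form a closed curve of degree $\pm n$ in the annulus $\langle a\rangle\backslash\Omega$. After an arbitrarily small perturbation, we may resolve its crossings to obtain simple closed curves whose degrees add up to $\pm n$. Each has degree $0$ or $\pm1$, so at least $|n|$ of them have degree $\pm1$. Such a curve has length at least $d(z,az)$ for any point $z$ on it.
\end{proof}

\section{Hyperbolic affine spheres}\label{has-sec}

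\subsection{Wang's equation and the Blaschke metric}
Let $U$ be a holomorphic cubic differential on a Riemann surface with a complete conformal hyperbolic metric $k$. Wang's equation \cite{wang} for the metric $h=e^uk$ is
\begin{equation}\label{wang-eq}
\Delta u+4e^{-2u}\|U\|^2-2e^u+2=0 .
\end{equation}
It says that the curvature of $h$ is $\kappa=-1+2\|U\|^2_h$. We need the following known results, all of which are recalled in \cite{loftin19}.

\begin{thm}[\cite{wang,cheng-yau,gigena,dumas-wolf}]\label{has-thm}
Equation (\ref{wang-eq}) has at most one solution for which $h$ is complete. Given such a solution, a linear system of first order equations, whose coefficients are formed from $U$, $h$ and the first derivatives of $h$, determines an equivariant affine sphere $F$ from the universal cover to $\re^3$. The map $F$ projects to a diffeomorphism onto a properly convex domain $\Omega$, and the conormal map $F^*$ projects to a diffeomorphism onto the dual domain.
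\end{thm}

The metric $h$ is the \emph{Blaschke metric}, and we write $d_h$ for its distance on $\Omega$.

\begin{thm}\label{compare-thm}
There is a universal constant $C_0\ge1$ such that on every closed convex $\rp^2$ surface of genus at least two:
\begin{enumerate}
\item $-1\le\kappa\le0$, and thus $h\ge2^{1/3}|U|^{2/3}$ (Calabi \cite{calabi}). Also $h\ge k$.
\item The Hilbert and Blaschke lengths of any path differ by a factor of at most $C_0$ (Benoist-Hulin \cite{benoist-hulin}).
\item $d_h\le d+1$ (Tholozan \cite{tholozan}).
\end{enumerate}
\end{thm}

The inequality $h\ge k$ follows from (\ref{wang-eq}) at a minimum of $u$. In particular, hyperbolic length is at most $C_0$ times Hilbert length. By (1), (2) and the Margulis lemma \cite{bgs}, there is a universal $\epsilon_0\in(0,1)$ such that two elements of $\Gamma$ commute whenever they both move some point a Hilbert distance at most $\epsilon_0$.

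\subsection{Estimates on Blaschke metrics}
In this subsection $M=\Gamma\backslash\Omega$ is closed of genus $g$.

\begin{lem}\label{barrier}
Let $\zeta$ be a conformal coordinate on a disk $\{|\zeta|\le R\}$ in the universal cover, on which $U=f\,d\zeta^3$ with $|f|\le B$. Then at $\zeta=0$,
$$h\le(4R^{-2}+2^{1/3}B^{2/3})\,|d\zeta|^2 .$$
\end{lem}

\begin{proof}
Let $k'$ be the complete hyperbolic metric of the open disk, so $k'\ge4R^{-2}|d\zeta|^2$, with equality at $0$. Write $h=e^wk'$. Then $w$ solves (\ref{wang-eq}) with background $k'$ and tends to $-\infty$ at the boundary. At its maximum, $e^{3w}-e^{2w}\le2\|U\|_{k'}^2\le2B^2(R/2)^6$. So $e^w\le1+2^{1/3}B^{2/3}R^2/4$ everywhere.
\end{proof}

The next bound is the classical one of Fiala and Hartman.

\begin{lem}\label{area}
A Blaschke ball of radius $R$ in $M$ has area at most $\pi(2g-1)R^2$.
\end{lem}

\begin{proof}
Use polar coordinates up to the cut locus, so $h=dr^2+J^2d\theta^2$ and $J_{rr}=|\kappa|J$. Then $J\le r(1+I(\theta))$, where $I(\theta)$ is the integral of $|\kappa|J\,dr$ up to the cut point. By Gauss-Bonnet, $\int I\,d\theta=4\pi(g-1)$.
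\end{proof}

\begin{lem}\label{log-lip}
For $a\ne1$ in $\Gamma$ and $x,z\in\Omega$,
$$d(z,az)\le C_0^2\,e^{d(x,z)+1}\,d(x,ax).$$
\end{lem}

\begin{proof}
By Theorem \ref{compare-thm}, it is enough to show that the smooth positive function $f(z)=d_h(z,az)$ satisfies $|\nabla f|\le f$. Let $\theta(z)$ be the angle by which the differential of $a$ differs from parallel transport along the Blaschke geodesic from $z$ to $az$. The first variation formula gives $G:=|\nabla f|^2=2-2\cos\theta$.

Move $z$ at unit speed. Since $a$ preserves parallel transport, $\theta$ changes at the rate at which this geodesic sweeps out curvature. The variation field is a Jacobi field of length $1$ at both ends, and so has length at most $1$ throughout because $\kappa\le0$. As $|\kappa|\le1$, we get $|\nabla\theta|\le f$.

Now follow the flow of $-\nabla f$, which exists for all time. Then $f'=-G$, and since $\sin^2\theta\le G$,
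$$|G'|\le2|\sin\theta|\,f\,G^{1/2}\le2fG=-(f^2)'.$$
So $G-f^2$ is nondecreasing. But $G$ is integrable along the flow line, so $\liminf G=0$. Therefore $G-f^2\le0$ at the starting point.
\end{proof}

\subsection{The geometry of a prepared sequence}
From now on $M_j=\Gamma_j\backslash\Omega_j$ is a prepared sequence with Blaschke metrics $h_j$. For each finite component $Y$, choose a basepoint in $Y^0$ and a lift $o_j\in\Omega_j$ of its image under $f_j$. Then $f_j$ induces an injection $\rho_j:\pi_1Y\to\Gamma_j$.

For regular cubic differentials, the following is due to Loftin \cite{loftin19}. We follow his proof, using Lemma \ref{barrier} in place of a global supersolution.

\begin{prop}\label{finite-limit}
Let $Y$ be finite, with limiting differential $U_Y$. Then $h_j$ converges in $C^\infty_{\rm loc}(Y)$ to the complete solution of Wang's equation for $(Y,U_Y)$. If $\Omega$, $\rho$ and $o$ are the resulting domain, holonomy and basepoint, then after conjugation $\rho_j\to\rho$, and for every $\gamma\in\pi_1Y$,
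$$d(o_j,\rho_j(\gamma)o_j)\to d(o,\rho(\gamma)o).$$
\end{prop}

\begin{proof}
Write $h_j=e^{u_j}k_j$. We have $u_j\ge0$, and Lemma \ref{barrier} bounds $u_j$ above on compact subsets of $Y$. By elliptic estimates, every subsequence has a further subsequence converging smoothly to a solution $u\ge0$. The metric $e^uk$ is complete, so Theorem \ref{has-thm} shows that the whole sequence converges.

Choose convergent initial frames. By continuous dependence for linear differential equations, $F_j\to F$ and $F_j^*\to F^*$ locally uniformly on the universal cover of $Y$, and $\rho_j\to\rho$. Each vector of the cone $\mathcal C$ over $\Omega$ is interior to the cone spanned by three values of $F$. So each compact subset of $\mathcal C$ lies in the cone $\mathcal C_j$ over $\Omega_j$ for large $j$. The same holds for the dual cones.

Let $x_j\to x$ and $y_j\to y$ with $x,y\in\mathcal C$. If $y-\mu x\in\mathcal C$, then $y_j-\mu x_j\in\mathcal C_j$ for large $j$. If $y-\mu x\notin\bar{\mathcal C}$, some element of the open dual cone is negative on it, and so $y_j-\mu x_j\notin\bar{\mathcal C}_j$ for large $j$. Thus the optimal constants defining the Hilbert distance converge.
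\end{proof}

\begin{lem}\label{infinite-long}
Let $Y$ be infinite, let $Y'\subset Y$ be compact, and let $\eta>0$. There is a $c>0$ such that, for large $j$, every path in $f_j(Y')$ of hyperbolic diameter at least $\eta$ has Hilbert length at least $c\lambda_j(Y)$. In particular, for each $L$ and all large $j$, no essential loop of Hilbert length at most $L$ meets $f_j(Y')$.
\end{lem}

\begin{proof}
The limit of $U_j/t_j$ has finitely many zeros near $Y'$. Surround them by disks of radius $r<\eta/8$, so small that the disks of radius $2r$ are disjoint. For large $j$, the path has a subpath of hyperbolic length at least $r/2$ outside the smaller disks. There $\|U_j\|\ge c\,t_j$, and we apply Theorem \ref{compare-thm}.

A loop of Hilbert length at most $L$ which meets $f_j(Y')$ lies in the image of a larger compact subset of $Y$. If it is essential, its hyperbolic diameter is bounded below. Since $\lambda_j(Y)\to\infty$, this is impossible for large $j$.
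\end{proof}

Let $K_j^0\subset M_j$ be the union of the cores $f_j(Y^0)$ of the \emph{finite} components.

\begin{cor}\label{cyclic}
For each $L$ and all large $j$, the following holds at every $x\in M_j$: the loops based at $x$ which miss $K_j^0$ and have Hilbert length at most $L$ generate a cyclic or trivial group.
\end{cor}

\begin{proof}
By Lemma \ref{infinite-long}, those which are essential miss all the cores. So they lie in the neck containing $x$.
\end{proof}

\section{Lower bounds on the entropy}\label{lower-sec}

\begin{lem}\label{sigma-bounds}
Let $C_1=\log(eC_0^2/\epsilon_0)$ and $c_*=4C_1+2$. For every closed $M$, we have $\sigma(M)\le\delta(M)$ and $\sigma(M)\le\frac12$.
\end{lem}

\begin{proof}
Let $a,b,x,y$ be as in (\ref{sigma-def}), with $d(x,ax)=e^{-m}$ and $d(y,by)=e^{-m'}$. The elements $a^pb^q$, for $1\le p\le\lceil e^m\rceil$ and $1\le q\le\lceil e^{m'}\rceil$, freely generate a free semigroup. Since $d(x,a^px)\le2$ and $d(y,b^qy)\le2$, each of them moves $x$ by at most $2d(x,y)+4$. As $c_*\ge4$, the first inequality follows from (\ref{semigroup-bound}).

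For the second, we show $m+m'\le d(x,y)+2C_1+1$. By Lemma \ref{log-lip}, $a$ moves every point within distance $m-C_1$ of $x$ by at most $\epsilon_0$, and similarly for $b$ and $y$. Suppose the inequality fails. If $m,m'\ge C_1$, then both $a$ and $b$ move some point of the segment $[x,y]$ by at most $\epsilon_0$, and so they commute. Otherwise, say $m<C_1$. Then $m'-C_1>d(x,y)+1$, so $b$ moves both $x$ and $a^{-1}x$ by at most $\epsilon_0$. Thus $b$ commutes with $aba^{-1}$, and hence with $a$. Both cases are contradictions.
\end{proof}

\begin{prop}\label{lower}
If $Y$ is finite, then $0<\delta(Y)\le\liminf\delta(M_j)$.
\end{prop}

\begin{proof}
Positivity follows from (\ref{semigroup-bound}). Suppose first that $Y$ has punctures, so $\pi_1Y$ is free. Apply Lemma \ref{free-lem} to
$$B_R=\{\gamma\in\pi_1Y:d(o,\rho(\gamma)o)\le R\}.$$
The elements of the resulting set $A$ move $o$ by at most $R+C$, with $C$ independent of $R$. Since $\rho_j$ is injective, $\rho_j(A)$ freely generates a free semigroup. By Proposition \ref{finite-limit} and (\ref{semigroup-bound}),
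$$\liminf\delta(M_j)\ge\frac{\log\#B_R-\log4}{R+C}.$$
Take the upper limit as $R\to\infty$.

If $Y$ is closed, let $\Delta$ be its Hilbert diameter. For any $L>0$, each element of $B_R$ is a product of $\lceil R/L\rceil$ elements of the finite set $B_{L+2\Delta}$. Proposition \ref{finite-limit} then gives $\liminf\delta(M_j)\ge\delta(Y)L/(L+2\Delta)$. Let $L\to\infty$.
\end{proof}

In particular $\delta_\infty\le1$, by Crampon's theorem.

\section{Upper bounds on the entropy}\label{upper-sec}

In this section all distances are Hilbert distances. Constants may depend on the prepared sequence, but not on $j$ unless we say so. We write $\sigma_j=\sigma(M_j)$.

\subsection{Tubes and nets}
Let $\tilde K_j\subset\Omega_j$ be the set of points within distance $1$ of the preimage of $K_j^0$. By Proposition \ref{finite-limit}, there is a constant $\Delta$ such that for large $j$:
\begin{itemize}
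\item Each point within distance $1$ of $\tilde K_j$ is within $\Delta$ of a lift of the basepoint of a finite component.
\item At each point of $\tilde K_j$, two noncommuting elements of $\Gamma_j$ have displacement at most $\Delta$.
\end{itemize}
Fix $\epsilon\le\epsilon_0/2$ so small that every nontrivial element moves every point of $\tilde K_j$ by at least $\epsilon$. This is possible since the hyperbolic injectivity radius is bounded below there.

For primitive $a\in\Gamma_j$, call $T_a=\{D_a<\epsilon\}$ a \emph{tube}. Tubes are convex, and distinct tubes have disjoint closures by the choice of $\epsilon_0$. A compact set meets finitely many of them. A point is \emph{thick} if it lies in no tube. Thus the points of $\tilde K_j$ and the boundary points of tubes are thick. At a thick point $z$,
\begin{equation}\label{thick}
d(z,az)\ge\epsilon/2\quad\text{for all primitive }a .
\end{equation}
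The shortest Blaschke geodesic loop at a point is simple, hence primitive. So the Blaschke injectivity radius is bounded below at thick points.

Choose a maximal $\epsilon/8$-separated subset of the thick part of $M_j$, and let $\mathcal N_j\subset\Omega_j$ be its preimage. To each thick point $z$ assign, equivariantly, a point $\hat z\in\mathcal N_j$ within distance $\epsilon/8$. A segment $[z,z']$ with thick endpoints \emph{leads from} $\hat z$ \emph{to} $\hat z'$.

The net points are centers of disjoint embedded Blaschke disks of a fixed radius, whose areas are bounded below since $\kappa\le0$. Therefore:
\begin{enumerate}
\item[(a)] A ball of radius $R$ in $\Omega_j$ contains at most $C(R)$ points of $\mathcal N_j$, since $\kappa\ge-1$.
\item[(b)] These points lie in at most $C(1+R)^2$ orbits of $\Gamma_j$, by Lemma \ref{area}.
\end{enumerate}

\subsection{Segments near the finite components}

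\begin{prop}\label{core-count}
For each $\eta>0$ there is a $C$ with the following property. Given $r$, for all large $j$, all $t\le r$ and all $x\in\mathcal N_j$, the segments of length at most $t$ with both endpoints in $\tilde K_j$ lead from $x$ to at most $Ce^{(\delta_\infty+\eta)t}$ points.
\end{prop}

\begin{proof}
Suppose such a segment leads from $x$ to $y$. After translating, $d(x,o_j)\le\Delta$, where $o_j$ is the basepoint of a finite component $Y$. For large $j$, the cores of the other components are too far away to be reached. So $d(y,\gamma o_j)\le\Delta$ for some $\gamma\in\Gamma_j$, and $d(o_j,\gamma o_j)\le t+2\Delta+1$.

The segment $[o_j,\gamma o_j]$ projects to a loop whose hyperbolic length is bounded in terms of $r$. By Subsection \ref{noded-subsec}, for large $j$ we have $\gamma=\rho_j(\gamma_0)$, with $\gamma_0$ in a finite subset of $\pi_1Y$ depending only on $r$. Proposition \ref{finite-limit} then gives $d(o,\rho(\gamma_0)o)\le t+2\Delta+2$ for large $j$. By the definition of $\delta(Y)$, there are at most $Ce^{(\delta_\infty+\eta)t}$ such $\gamma_0$, with $C$ independent of $r$. By (a), each accounts for a bounded number of points $y$.
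\end{proof}

\subsection{Excursions}
If there is a finite component, an \emph{excursion} is a segment which meets $\tilde K_j$ exactly in its endpoints; we allow it to be a single point. If there is none, an excursion is any segment with thick endpoints.

\begin{prop}\label{excursion-count}
For each $\eta>0$ there is a $C$ such that, for all large $j$, all $t\ge0$ and all $x\in\mathcal N_j$, the excursions of length at most $t$ lead from $x$ to at most $Ce^{(\sigma_j+\eta)t}$ points. If no component is finite, $C$ may depend on $j$. If there are no tubes, $\sigma_j$ may be replaced by $0$.
\end{prop}

\begin{proof}
We assume $\eta\le1$ and prove the bound with $3\eta$ in place of $\eta$. Let $L\ge1$ be a constant, to be chosen in terms of $\eta$, and take $j$ so large that Corollary \ref{cyclic} holds for loops of length $2L+1$. Note that all points within distance $\epsilon$ of a nontrivial excursion project outside $K_j^0$.

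\emph{Step 1: cutting an excursion.}
An excursion of length at most $t$ meets finitely many tubes $T_{a_1},\dots,T_{a_n}$, in this order, and meets each in an interval. Call the closures of these intervals \emph{tube pieces}. We claim consecutive tube pieces are more than $L$ apart. Otherwise let $z\in\partial T_{a_i}$ and $z'\in\partial T_{a_{i+1}}$ be the ends of the gap. The path $[z,a_iz]$ and the polygonal path through $z,z',a_{i+1}z',a_{i+1}z$ project to loops of length at most $2L+1$ which miss $K_j^0$. By Corollary \ref{cyclic}, $a_i$ and $a_{i+1}$ commute, which is impossible as the tubes are distinct.

Thus $n\le t/L+1$. Cut the rest of the excursion into \emph{thick pieces} of length at most $L$. We can do this so that the total number of pieces is
$$N\le t/L+2n+1\le3(t/L+1).$$

\emph{Step 2: thick pieces.}
We claim that thick pieces lead from a given $x\in\mathcal N_j$ to at most $C(1+L)^3$ points. By (b), these points lie in at most $C(1+L)^2$ orbits. Extend each piece by segments of length at most $\epsilon/8$ to a path joining its two net points. If two such paths end at $y$ and $\gamma y$, they form a loop in $M_j$ of length at most $2L+1$ which misses $K_j^0$. By Corollary \ref{cyclic}, $\gamma\in\langle a\rangle$ for a primitive $a$ depending only on $x$. By (\ref{thick}), $d(z,az)\ge\epsilon/4$ along both paths. Lemma \ref{winding} leaves at most $C(1+L)$ possibilities for $\gamma$.

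\emph{Step 3: tube pieces.}
The \emph{depth} of a piece in $\bar T_a$ is the maximum of $-\log d(z,az)$ over its points. We claim that tube pieces of length at most $\tau$ and depth at most $m$ lead from a given $x$ to at most $C(1+\tau)^3e^m$ points.

If such a piece leads from $x$ to $y$, then $a$ moves both $x$ and $y$ by at most $2\epsilon\le\epsilon_0$. So each of $x$ and $y$ determines the group $\langle a\rangle$. If another piece leads from $x$ to $\gamma y$, it follows that $\gamma$ normalizes $\langle a\rangle$, and so $\gamma\in\langle a\rangle$. Along the extended paths, $d(z,az)\ge(\epsilon/4)e^{-m}$. The claim now follows from (b) and Lemma \ref{winding}.

\emph{Step 4: the total depth.}
Suppose $n\ge1$. Let the $i^{\rm th}$ tube piece have depth $m_i$, attained at $x_i$. By the definition of $\sigma_j$,
\begin{equation}\label{middle}
m_i+m_{i+1}\le\sigma_j\,(2\,d(x_i,x_{i+1})+c_*).
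\end{equation}
Let $z,z'$ be the endpoints of the excursion, and suppose there is a finite component. Then $z\in\tilde K_j$, so some $\gamma\notin\langle a_1\rangle$ moves $z$ by at most $\Delta$. The elements $a_1$ and $\gamma a_1\gamma^{-1}$ do not commute. Using them in (\ref{sigma-def}) with the points $x_1$ and $\gamma x_1$ gives
$$2m_1\le\sigma_j\,(4\,d(z,x_1)+2\Delta+c_*).$$
The same argument applies at $z'$. So for a constant $C_2$,
\begin{equation}\label{ends}
m_1\le2\sigma_j\,d(z,x_1)+C_2,\qquad m_n\le2\sigma_j\,d(x_n,z')+C_2 .
\end{equation}
If no component is finite, (\ref{ends}) holds with $C_2$ depending on $j$, since depths in the closed surface $M_j$ are bounded. The points $z,x_1,\dots,x_n,z'$ lie in order on a segment. Adding (\ref{middle}) and (\ref{ends}), we get
\begin{equation}\label{total-depth}
\sum_{i=1}^nm_i\le\sigma_jt+c_*n+C_2 .
\end{equation}

\emph{Step 5: summation.}
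Define \emph{steps} from $x\in\mathcal N_j$ as follows, with weights depending on a parameter $\theta$. There is a step of weight $\theta$ to each point to which a thick piece leads from $x$. For each pair of positive integers $(\tau,m)$, there is a step of weight $\theta e^{-\eta\tau-(1+\eta)m}$ to each point to which a tube piece of length at most $\tau$ and depth at most $m$ leads from $x$.

By Steps 2 and 3, the steps from $x$ have total weight at most $\theta C_\eta(1+L)^3$, where $C_\eta\ge1$ does not depend on $L$. Choose $\theta^{-1}=2C_\eta(1+L)^3$. Give a chain of steps the product of their weights. Then all finite chains starting at $x$ have total weight at most $2$.

An excursion of length at most $t$ gives a chain, by rounding lengths and depths up to integers. By Step 1 and (\ref{total-depth}), the weight $W$ of this chain satisfies
\begin{align*}
-\log W&\le N\log\theta^{-1}+\eta(t+n)+(1+\eta)\big(\sigma_jt+(c_*+1)n+C_2\big)\\
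&\le(\sigma_j+2\eta)t+(3\log\theta^{-1}+2c_*+3)(t/L+1)+2C_2 .
\end{align*}
Since $\log\theta^{-1}$ grows logarithmically in $L$, we may choose $L$ so that $3\log\theta^{-1}+2c_*+3\le\eta L$. Then $W\ge C^{-1}e^{-(\sigma_j+3\eta)t}$. Different endpoints require different chains, so there are at most $2Ce^{(\sigma_j+3\eta)t}$ endpoints. If there are no tubes, then $n=0$ and $\sigma_j$ does not enter.
\end{proof}

\subsection{The limit of the entropy}
We can now prove Theorem \ref{main-thm}. Put $s_j=\max\{\delta_\infty,\sigma_j\}\le1$. By Lemma \ref{sigma-bounds} and Proposition \ref{lower}, $\liminf(\delta(M_j)-s_j)\ge0$. It remains to show that for each $\eta\in(0,1]$, we have $\delta(M_j)\le s_j+2\eta$ for large $j$.

Suppose first that no component is finite, and let $z$ be a thick point. Each segment $[z,\gamma z]$ is an excursion leading from $\hat z$ to $\gamma\hat z$. So Proposition \ref{excursion-count} gives $\delta(M_j)\le\sigma_j+\eta$.

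Otherwise, take $z\in\tilde K_j$ and a large number $r$. We cut $[z,\gamma z]$ into blocks. Suppose we have reached a point of $\tilde K_j$ at time $t_0$, and that length at least $r$ remains. Let $t_1$ be the last time in $[t_0,t_0+r]$ at which the segment is in $\tilde K_j$, and let $t_2$ be the first such time with $t_2\ge t_0+r$. The block $[t_0,t_2]$ consists of a segment of length at most $r$ with endpoints in $\tilde K_j$, followed by an excursion. Continue from $t_2$. At the end there remains a segment of length less than $r$ with endpoints in $\tilde K_j$.

Let $p$ and $q$ be the integer parts of the lengths of the two parts of a block, so $p+q\ge r-2$. By Propositions \ref{core-count} and \ref{excursion-count}, for large $j$ the blocks with given $p,q$ lead from a given net point to at most $C^2e^{(s_j+\eta)(p+q+2)}$ points. Here $C$ is independent of $r$ and $j$. Give such a block the weight $e^{-(s_j+2\eta)(p+q)}$. The total weight of the choices from a given net point is at most
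$$C^2e^4\sum_{p+q\ge r-2}e^{-\eta(p+q)},$$
and we fix $r$ so that this is at most $\frac12$.

The product of the weights of the blocks of $[z,\gamma z]$ is at least $e^{-(s_j+2\eta)d(z,\gamma z)}$. The final segment leads to one of at most $Ce^{2r}$ points, and its endpoint $\gamma\hat z$ determines $\gamma$. Therefore
$$\sum_{\gamma\in\Gamma_j}e^{-(s_j+2\eta)\,d(z,\gamma z)}\le2Ce^{2r}<\infty .$$
So $\delta(M_j)\le s_j+2\eta$, and Theorem \ref{main-thm} is proved.

\begin{rem}
If all displacements of nontrivial elements are bounded below, we may choose $\epsilon$ so that there are no tubes. The proof then gives $\delta(M_j)\to\delta_\infty$.
\end{rem}

\section{Continuity and vanishing of the entropy}\label{cons-sec}

\subsection{Continuity on the augmented moduli space}

\begin{cor}\label{no-sigma}
Consider a prepared sequence in which every pinched curve either borders a finite component or has Hilbert length bounded below. Then $\delta(M_j)\to\delta_\infty$.
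\end{cor}

\begin{proof}
We may pass to subsequences. By the remark above, we may assume that nontrivial elements $\gamma_j\in\Gamma_j$ move some points by distances tending to zero. Their hyperbolic lengths tend to zero, so we may assume they are conjugate to powers of a single pinched curve $\alpha$. By Lemma \ref{displacement}, $\ell_j(\alpha)\to0$. So $\alpha$ borders a finite component $Y$.

Let $a$ be the holonomy of $\alpha$ in the limiting structure on $Y$. It has infinite order, and by Proposition \ref{finite-limit} all its eigenvalues have modulus $1$. So $\|a^{\pm n}\|\le Cn^2$, and Lemma \ref{displacement} gives $d(o,a^no)\le2\log n+C$. Hence $\delta(Y)\ge\frac12\ge\sigma(M_j)$, and Theorem \ref{main-thm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont-thm}]
By \cite{loftin19}, we may identify $\mathcal R_S^{\rm aug}$ with the total space of the bundle of regular cubic differentials. Under this identification, the structure on each component is given by the complete solution of Wang's equation.

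Suppose smooth pairs $(\Sigma_j,U_j)$ converge to a point $P$ of this space. Then $U_j$ converges locally uniformly on every component, so all components are finite. By Corollary \ref{no-sigma}, $\delta(M_j)$ tends to the value of our function at $P$. The space is metrizable and the smooth pairs are dense. So for an arbitrary sequence $P_j\to P$, we can find smooth pairs $Q_j\to P$ such that the values at $P_j$ and $Q_j$ differ by at most $1/j$. This proves continuity.
\end{proof}

\subsection{Sequences with entropy tending to zero}

\begin{proof}[Proof of Theorem \ref{zero-thm}]
Both conditions can be tested on subsequences, so we assume the sequence is prepared.

Suppose $(1+m_j(Y))/\lambda_j(Y)\to0$ for all $Y$. Then all components are infinite, and we must show $\sigma(M_j)\to0$. Let $Y'$ be the closed hyperbolic $1$-neighborhood of $Y^0$, and let $a,b,x,y$ be as in (\ref{sigma-def}). By Lemma \ref{infinite-long}, for large $j$ the projection of $[x,ax]$ misses every $f_j(Y')$. So $x$ lies in an $a$-invariant lift of the neck of some pinched curve $\alpha$. The same holds for $y$ and $b$, with a different lift since $a$ and $b$ do not commute.

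The segment $[x,y]$ must therefore leave the first lift. In doing so it crosses $f_j(Y'\setminus Y^0)$ for some $Y$ bordering $\alpha$. Lemma \ref{infinite-long} gives $d(x,y)\ge c\lambda_j(Y)$, while $-\log d(x,ax)\le m_j(Y)$. Arguing in the same way at $y$, we obtain
$$\sigma(M_j)\le C\max_Y\frac{m_j(Y)}{\lambda_j(Y)}\to0 .$$

Conversely, suppose $(1+m_j(Y))/\lambda_j(Y)$ is bounded below for some $Y$ along a subsequence. If $Y$ is finite, then $\liminf\delta(M_j)>0$ by Proposition \ref{lower}. So assume $\lambda=\lambda_j(Y)\to\infty$. Then some pinched curve $\alpha$ bordering $Y$ has Hilbert length $\ell=e^{-m}$ with $m\ge c\lambda$. We will bound $\sigma(M_j)$ below. Constants $c,C$ below are positive and independent of $j$.

Write the annular cover of $\Sigma_j$ associated to $\alpha$ as
$$\{\zeta=s+i\theta:0<s<H,\ \theta\in\re/2\pi\mathbb Z\},$$
with $s$ small on the side of $Y$, and let $U_j=f\,d\zeta^3$. The hyperbolic length element is $(\pi/H)\csc(\pi s/H)|d\zeta|$. So the band $\frac12\le s\le2$ is at bounded distance from the boundary of the standard collar, and projects into the image of a fixed compact subset of $Y$. Hence $|f|\le C\lambda^3$ on this band.

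The closed Blaschke geodesic in this annulus has length at most $C_0\ell$. Since $-1\le\kappa\le0$, its $1$-neighborhood is an annulus of area at most $C\ell$, and so of modulus at least $c/\ell$. It therefore contains a band $s_0\le s\le s_0+c/\ell$; see \cite[Theorem 2.1]{mcmullen94}. By Theorem \ref{compare-thm}, the integral of $|f|^{2/3}$ over this band is at most $C\ell$. So the half of the band with larger $s$ contains a band of width $2$ on which the integral is at most $C\ell^2$. As $|f|^{2/3}$ is subharmonic, $|f|\le C\ell^3$ on a circle $s=s_1$ with $s_1\ge c/\ell$.

Expand $f=\sum c_ne^{-n\zeta}$. Apply Cauchy's estimate on $s=\frac12$ for $n\ge1$, and on $s=s_1$ for $n\le0$. This gives
$$|f|\le C(\lambda^3e^{-s}+\ell^3)\quad\text{for }1\le s\le s_1-1 .$$
Put $s_2=c'/\ell$, with $c'$ so small that $\frac32s_2\le s_1-1$. Lemma \ref{barrier}, on disks of radius $s/2$, shows that the Blaschke length element is at most
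$$C\big(s^{-1}+\lambda e^{-s/6}\big)|d\zeta|\quad\text{for }2\le s\le s_2 .$$

Let $x\in\Omega_j$ lie over the circle $s=s_2$, and let $a$ be the generator of the group of the annulus. Since $\lambda\le Cm$, we have $d(x,ax)\le C\ell$. Also, $x$ is within distance $C(\log s_2+\lambda)\le Cm$ of a point $z$ over the circle $s=2$. On compact subsets of $Y$, Lemma \ref{barrier} gives $h_j\le C\lambda^2k_j$. So some $\gamma\notin\langle a\rangle$ moves $z$ by at most $C\lambda$, and then $d(x,\gamma x)\le Cm$. Using $a$, $\gamma a\gamma^{-1}$, $x$ and $\gamma x$ in (\ref{sigma-def}), we find
$$\delta(M_j)\ge\sigma(M_j)\ge\frac{2(m-C)}{2Cm+c_*},$$
which is bounded below as $m\to\infty$.
\end{proof}

\subsection{Both terms are needed}

\begin{prop}\label{sharp}
For every $g\ge2$ and every $a\in[0,\frac12]$, there is a prepared sequence of genus $g$ with no finite component such that $\delta(M_j)\to a$.
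\end{prop}

\begin{proof}
Choose a path $(\Sigma_t,U_t)$, $0\le t\le1$, of nonzero regular cubic differentials. We require that $\Sigma_t$ be smooth for $t>0$, that $\Sigma_0$ be irreducible with one node, and that $U_0$ have residue zero at the node. This is possible since the fibers of the bundle have dimension $5g-5>1$.

Let $\phi_j(t)$ be the entropy of $(\Sigma_t,jU_t)$, which is continuous in $t$ by Theorem \ref{cont-thm}. At a puncture with residue zero the holonomy is parabolic \cite{loftin04}. So $\phi_j(0)\ge\frac12$, as in the proof of Corollary \ref{no-sigma}. On the other hand, $\phi_j(1)\to0$ by Theorem \ref{zero-thm}. Thus we can choose $t_j\in(0,1]$ with $\phi_j(t_j)\to a$.

Pass to a subsequence with $t_j\to t_\infty$. The smooth part of $\Sigma_{t_\infty}$ is connected and $U_{t_\infty}\ne0$. So the sequence $(\Sigma_{t_j},jU_{t_j})$ is prepared, and its only component is infinite.
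\end{proof}

By Theorem \ref{main-thm}, these sequences have $\delta_\infty=0$ and $\sigma(M_j)\to a$. In the other direction, a constant sequence of hyperbolic surfaces has $\delta_\infty=1$ and $\sigma\le\frac12$.

\end{document}
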